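\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\scrL}{\mathcal{L}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{$L$-values of harmonic Maass forms via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diamantis and Rolen extended Zagier's formula for the ``central $L$-value'' of the
$j$-invariant to an integral formula for the $L$-series of any harmonic Maass cusp form.
Their proof transforms the Fourier expansion one term at a time by means of identities
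for special functions. We show that their formula is Stokes' theorem on a quadrant,
followed by a change of variables. The proof is short, explains the shape of the
non-holomorphic term, and applies to a larger range of parameters. It also gives their
Hurwitz zeta formula at every complex argument, with one extra term when the form is
not weakly holomorphic.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The $L$-values of a cusp form are integrals along the imaginary axis. When a modular
form has a pole at the cusp these integrals diverge, but their regularizations still
carry arithmetic information. For instance, Bruinier, Funke and Imamoglu \cite{BFI}
found the ``central $L$-value'' of $J(z):=j(z)-744=\sum_{n\ne0}a_J(n)e^{2\pi inz}$ among
the Fourier coefficients of a harmonic Maass form of weight $1/2$. Confirming a
suggestion of Zagier, they showed that this value is
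\begin{equation}\label{Zag}
2\Re\sum_{n\ne0}a_J(n)E_1(2\pi n)=-2\Re\int_i^{i+1}J(z)\psi(z)\,dz,
\end{equation}
where $E_1$ is the exponential integral and $\psi=\Gamma'/\Gamma$.

Diamantis and Rolen \cite{DR} placed \eqref{Zag} in a general setting. They evaluated
the $L$-series $L_f$ of \cite{DLRR}, whose argument is a test function, at
\[
\varphi_s^w(y):=\mathbf 1_{[1,\infty)}(y)\,e^{-wy}y^{s-1},
\]
and expressed the result through the Lerch zeta function
\[
\zeta(s,a,z):=\sum_{m\ge0}e^{2\pi ima}(z+m)^{-s}.
\]
The purpose of this note is to give a simpler proof of their main theorem,
\cite[Th.~4.4]{DR}. The full statement, for all harmonic Maass cusp forms, is
Theorem~\ref{main} below. On the space $S_k^!(N)$ of weakly holomorphic cusp forms it
reads as follows.

\begin{theorem}\label{maincor}
If $f\in S_k^!(N)$, $s\in\C$ and $\Im(w)>0$, then
\[
L_f(\varphi_s^w)=i^{-s}\int_i^{i+1}f(z)e^{iwz}\zeta\Big(1-s,\frac{w}{2\pi},z\Big)\,dz.
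\]
\end{theorem}

The method also determines $L^*(f,s):=L_f(\varphi_s^0)$. Write $\zeta^*(a,z)$ for the
Hurwitz zeta function $\zeta(a,z)$ if $a\ne1$, and let $\zeta^*(1,z)=-\psi(z)$ be its
constant term at the pole.

\begin{theorem}\label{hurcor}
If $f\in S_k^!(N)$ and $s\in\C$, then
\[
L^*(f,s)=i^{-s}\int_i^{i+1}f(z)\zeta^*(1-s,z)\,dz.
\]
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{DR}, which are stated there for $s\in\R$ and
$s\in\Z$ respectively. Formula \eqref{Zag} is twice the real part of the case $f=J$,
$s=0$ of Theorem~\ref{hurcor}.

\section{Context and motivation}\label{context}

The idea of replacing the imaginary axis by a horizontal ray, and then folding that ray
onto one period, goes back to Zagier's heuristic and to its justification in
\cite[\S3]{BFI}. Alfes-Neumann and Schwagenscheidt obtained an analogue of \eqref{Zag}
for harmonic Maass forms of positive even weight \cite[Prop.~3.4]{AS}.

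To our knowledge, the only earlier proof of the main formula for general harmonic Maass
cusp forms is the one in \cite[\S4]{DR}. There the contour is moved for a single
exponential, which gives an identity for generalized exponential integrals
\cite[Lemma~4.3]{DR}. That identity is applied to each term of the holomorphic part of
$f$. Each term of the non-holomorphic part is first split in two by a formula relating
incomplete Gamma functions to exponential integrals, and the identity is then applied to
both pieces. The resulting series are reassembled into $f$ and its image under the
$\xi$-operator, using asymptotics for these special functions and bounds for the Fourier
coefficients. Diamantis and Str\"omberg \cite[\S2]{DS} later proved a variant of the
weakly holomorphic case in the same term-by-term way.

We move the contour once, for $f$ itself. Since $f$ need not be holomorphic, this leaves
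behind an integral of $\partial f/\partial\bar z$ over the quadrant between the two rays.
Our observation is that the term of \cite[Th.~4.4]{DR} involving the $\xi$-operator, a
double integral of an infinite series, is exactly this area integral, computed along
lines through the origin. So the Fourier expansion is needed only to say what
$L_f(\varphi_s^w)$ means, and none of the identities, asymptotics or coefficient bounds
just listed is used. For weakly holomorphic $f$ the area integral vanishes, and what
remains is the contour shift of \cite{BFI,DR} applied to all terms at once. The main
saving is in the non-holomorphic case.

The individual tools are well known. Stokes' theorem has been used together with the
$\xi$-operator since Bruinier and Funke \cite[\S3]{BF}. Regularization by a factor
$e^{-wy}$ and continuation in $w$ appears in \cite{BDE} as well as in \cite{DR}. At $w=0$
we follow \cite{DR,DS} in using the vanishing of the constant term of $f$ to discard
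constants from the kernel. Those papers analyze the singularity of the Lerch zeta
function as $w\to0$. We avoid this by taking the limit only for $\Re(s)<0$ and then
continuing in $s$.

Section~\ref{prelim} contains the definitions. The main formula is proved in
Section~\ref{mainS}, and Section~\ref{appl} treats $w=0$.

\section{Harmonic Maass cusp forms and their $L$-series}\label{prelim}

We write $z=x+iy$ for a point of the upper half-plane $\HH$. Powers are principal, and
paths of integration are straight.

Let $k\in\Z$ and $N\in\N$. The space $HC_k(N)$ of \emph{harmonic Maass cusp forms}
consists of the smooth functions on $\HH$ that transform with weight $k$ under
$\Gamma_0(N)$, are annihilated by the weight $k$ Laplacian, and at each cusp differ by an
exponentially decaying function from a polynomial in $q^{-1}$ without constant term.
Here $q$ is the local parameter at the cusp. The holomorphic elements of $HC_k(N)$ form
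the space $S_k^!(N)$.

We use two basic facts about $f\in HC_k(N)$, both from \cite[\S3]{BF}. First, for some
$n_0\ge1$ there is an absolutely convergent expansion
\begin{equation}\label{Four}
f(z)=\sum_{\substack{n\ge-n_0\\ n\ne0}}a_f(n)e^{2\pi inz}
+\sum_{n<0}b_f(n)\Gamma(1-k,4\pi|n|y)e^{2\pi inz},
\end{equation}
where $\Gamma(r,v):=\int_v^\infty e^{-u}u^{r-1}du$. The polynomial attached to the cusp
$\infty$ is $P(z):=\sum_{n<0}a_f(n)e^{2\pi inz}$. Second,
$\xi_kf:=2iy^k\,\overline{\partial f/\partial\bar z}$ is a holomorphic cusp form of weight
$2-k$ for $\Gamma_0(N)$. Thus $f$ and $\xi_kf$ have period $1$ and, uniformly for $y\ge1$,
\begin{equation}\label{growth}
f(z)\ll e^{2\pi n_0y},\qquad (\xi_kf)(z)\ll e^{-2\pi y}.
\end{equation}
The formula of \cite{DR} is written in terms of $f^c(z):=\overline{f(-\bar z)}$. By the
chain rule,
\begin{equation}\label{xi}
(\xi_kf^c)(-\bar z)=-2iy^k\frac{\partial f}{\partial\bar z}(z)=\overline{(\xi_kf)(z)}.
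\end{equation}

For a piecewise smooth $\varphi$ on $(0,\infty)$, put
$(\scrL\varphi)(u):=\int_0^\infty e^{-uy}\varphi(y)\,dy$ and
$\varphi_{2-k}(y):=y^{1-k}\varphi(y)$.

\begin{definition}[\cite{DLRR}]
The value at $\varphi$ of the $L$-series of $f$ is
\begin{equation}\label{defL}
L_f(\varphi):=\sum_{\substack{n\ge-n_0\\ n\ne0}}a_f(n)(\scrL\varphi)(2\pi n)
+\sum_{n<0}b_f(n)(4\pi|n|)^{1-k}
\int_0^\infty\frac{(\scrL\varphi_{2-k})(2\pi|n|(2t+1))}{(1+t)^k}\,dt,
\end{equation}
provided this is finite when $a_f(n)$, $b_f(n)$ and $\varphi$ are replaced by their
absolute values.
\end{definition}

As noted in \cite[\S4]{DLRR}, this is $\int_0^\infty f(iy)\varphi(y)\,dy$ integrated term
by term. We include the verification for our test functions.

\begin{lemma}\label{int}
If $s\in\C$ and $\Re(w)>2\pi n_0$, then $L_f(\varphi_s^w)$ is defined and equals
$\int_1^\infty f(iy)e^{-wy}y^{s-1}dy$.
\end{lemma}

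\begin{proof}
The substitution $u=4\pi|n|y(1+t)$ in $\Gamma(1-k,4\pi|n|y)$ turns \eqref{Four} into
\[
f(iy)=P(iy)+\sum_{n>0}a_f(n)e^{-2\pi ny}
+\sum_{n<0}b_f(n)(4\pi|n|y)^{1-k}\int_0^\infty\frac{e^{-2\pi|n|(2t+1)y}}{(1+t)^k}\,dt.
\]
For $\lambda\ge2\pi$ and $y\ge1$ we have $e^{-\lambda y}\le e^{-\lambda}e^{-2\pi(y-1)}$.
The two sums converge absolutely at $y=1$, so for $y\ge1$ they are
$O((1+y^{1-k})e^{-2\pi y})$, even with absolute values inside. Now multiply by
$\varphi_s^w(y)$, integrate, and apply Fubini's theorem.
\end{proof}

The bound in this proof shows that, for $\Re(w)>-2\pi$, the only obstacle to the
convergence of \eqref{defL} is the finite set of terms coming from $P$. These are
$a_f(n)E_{1-s}(2\pi n+w)$, where $E_p(u):=\int_1^\infty e^{-uy}y^{-p}dy$. The function
$E_p(u)$ continues analytically to the Riemann surface of $\log u$, and is entire in $p$
\cite[\S\S8.2(ii), 8.19(i)]{NIST}. As in \cite{DR}, we interpret these terms by the
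branch $-\pi<\arg u\le\pi$. In other words,
\begin{equation}\label{cont}
L_f(\varphi_s^w)=\sum_{n=-n_0}^{-1}a_f(n)E_{1-s}(2\pi n+w)
+\int_1^\infty(f-P)(iy)\,e^{-wy}y^{s-1}dy.
\end{equation}
If $f\in S_k^!(N)$, we may move all terms with $n<M$ into $P$, for any $M\ge1$, and the
integral then converges for $\Re(w)>-2\pi M$. Hence $L_f(\varphi_s^w)$ is a holomorphic
function of $w$ on the connected open set
\[
\Omega_f:=\begin{cases}
\HH&\text{if $f\in S_k^!(N)$},\\
\{w\in\HH:\ \Re(w)>-2\pi\}&\text{otherwise}.
\end{cases}
\]

\section{The main formula}\label{mainS}

Fix $f\in HC_k(N)$ and $s\in\C$. Let $Q$ be the quadrant $\{x\ge0,\ y\ge1\}$ and set
$\Phi(z):=e^{iwz}z^{s-1}$. This function is holomorphic on $\HH$, and
\begin{equation}\label{Phi}
\Phi(z)\ll_s|z|^{\Re(s)-1}e^{-x\Im(w)-y\Re(w)}.
\end{equation}

\begin{lemma}\label{stokes}
For $w\in\Omega_f$ we have, with absolutely convergent integrals,
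\begin{equation}\label{key}
i^sL_f(\varphi_s^w)=\int_i^{i+\infty}f(z)\Phi(z)\,dz
+\iint_Q\overline{(\xi_kf)(z)}\,\Phi(z)\,\frac{dx\,dy}{y^k}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{growth} and \eqref{Phi}, both integrals converge absolutely and locally
uniformly for $w\in\Omega_f$; the second is zero if $f\in S_k^!(N)$. So both sides of
\eqref{key} are holomorphic on $\Omega_f$, and we may assume that $\Re(w)>2\pi n_0$.
Then $f\Phi$ decays exponentially as $z\to\infty$ in $Q$. Since $\Phi$ is holomorphic,
\eqref{xi} gives
\[
d(f\Phi\,dz)=2i\,\frac{\partial f}{\partial\bar z}\,\Phi\;dx\wedge dy
=-\overline{\xi_kf}\;\Phi\;\frac{dx\wedge dy}{y^k}.
\]
Apply Stokes' theorem on the rectangle $[0,T]\times[1,T]$ and let $T\to\infty$. The
integrals over the top and right sides tend to zero, leaving
\[
\int_i^{i\infty}f\Phi\,dz=\int_i^{i+\infty}f\Phi\,dz
+\iint_Q\overline{\xi_kf}\;\Phi\,\frac{dx\,dy}{y^k}.
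\]
By Lemma~\ref{int}, the left side is $i^sL_f(\varphi_s^w)$.
\end{proof}

It remains to change variables. Each point of $Q$ is uniquely of the form $tz$ with
$t\ge1$ and $z=u+i$, $u\ge0$. Its imaginary part is $t$, the area element is $t\,dt\,du$,
and $-\overline{tz}=t(2i-z)$. By \eqref{xi}, the right side of \eqref{key} is therefore
\[
\int_i^{i+\infty}\left(f(z)e^{iwz}
+\int_1^\infty(\xi_kf^c)(t(2i-z))\,e^{itzw}\,t^{s-k}\,dt\right)z^{s-1}\,dz.
\]
Cut the ray into the segments $[i+m,i+m+1]$, $m\ge0$, and translate each to $[i,i+1]$.
Absolute convergence lets us sum over $m$ under the integral signs. Since $f(z+m)=f(z)$,
we have proved the following.

\begin{theorem}\label{main}
If $f\in HC_k(N)$, $s\in\C$ and $w\in\Omega_f$, then
\[
L_f(\varphi_s^w)=i^{-s}\int_i^{i+1}\left(f(z)e^{iwz}\zeta\Big(1-s,\frac{w}{2\pi},z\Big)
+\int_1^\infty e^{itzw}t^{s-k}R_t(z,w)\,dt\right)dz,
\]
where
\[
R_t(z,w):=\sum_{m\ge0}\frac{(\xi_kf^c)(t(2i-z-m))}{(z+m)^{1-s}}\,e^{itmw}.
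\]
\end{theorem}

\begin{remark}
Theorem 4.4 of \cite{DR} is the case $s\in\R$, $\Im(w)>0$, $\Re(w)\ge0$. For
$f\in S_k^!(N)$ we have $R_t=0$ and $\Omega_f=\HH$, which gives Theorem~\ref{maincor}.
\end{remark}

\section{The values of $L^*(f,s)$}\label{appl}

For $f\in HC_k(N)$, let $L^*(f,s)$ be the value of \eqref{cont} at $w=0$. That formula
shows that $L^*(f,s)$ is entire in $s$, and that it is the limit of
$L_f(\varphi_s^{i\varepsilon})$ as $\varepsilon\to0^+$. To compute it, we cut $Q$ into
translates of the half-strip $S:=\{0\le x\le1,\ y\ge1\}$.

\begin{theorem}\label{hur}
If $f\in HC_k(N)$ and $s\in\C$, then
\begin{equation}\label{hureq}
i^sL^*(f,s)=\int_i^{i+1}f(z)\zeta^*(1-s,z)\,dz
+\iint_S\overline{(\xi_kf)(z)}\,\zeta^*(1-s,z)\,\frac{dx\,dy}{y^k}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $\Re(s)<0$, and take $w=i\varepsilon$ in \eqref{key}. On $Q$ we have
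$\Phi(z)\ll|x+i|^{\Re(s)-1}$, uniformly in $\varepsilon>0$. By dominated convergence,
\eqref{key} remains true for $w=0$, where $\Phi(z)=z^{s-1}$. Cut both domains along the
lines $x=1,2,\dots$ and use periodicity. Since $\sum_{m\ge0}(z+m)^{s-1}=\zeta(1-s,z)$,
this gives \eqref{hureq}.

It now suffices to show that the right side of \eqref{hureq} is entire. Put
$Z(s,z):=\zeta(1-s,z)+1/s$, with the singularity at $s=0$ removed, so that
$Z(0,z)=\zeta^*(1,z)$. For an integer $M\ge1$ and $\Re(s)<M$, the Euler--Maclaurin
formula reads
\[
Z(s,z)=\frac{1-z^s}{s}+\sum_{j=1}^M\frac{B_j(1)}{j!}(1-s)_{j-1}\,z^{s-j}
-\frac{(1-s)_M}{M!}\int_0^\infty\frac{B_M(u-\lfloor u\rfloor)}{(z+u)^{M+1-s}}\,du,
\]
where $B_j$ is the Bernoulli polynomial and $(a)_j$ is the rising factorial. Hence
$Z(s,z)$ is holomorphic in $s$ and is $O(y^M)$ on $S$, locally uniformly for $\Re(s)<M$.
By \eqref{growth}, the two integrals in \eqref{hureq} are entire if $\zeta^*(1-s,z)$ is
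replaced by $Z(s,z)$. This replacement does not change their values. Indeed, the
difference of the two kernels is independent of $z$, while $f$ and $\xi_kf$ have mean
zero on every horizontal segment of length $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hurcor}]
For $f\in S_k^!(N)$ we have $\xi_kf=0$ in Theorem~\ref{hur}.
\end{proof}

\begin{remark}
For positive integers $s$, forms with $\xi_kf\ne0$ are also considered in
\cite[\S5]{DR}. The extra term is written there as a line integral against Bernoulli
polynomials. We do not rederive those expressions.
\end{remark}

\end{document}
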